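\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ces}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Congruences for mock theta functions]{Explicit congruences for mock theta functions modulo prime powers, and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldherr proved that the coefficients of Ramanujan's mock theta function $\omega$ vanish modulo $5$ on two progressions modulo $40$. We extend this to every power of every prime $\ell\ge5$, with explicit progressions modulo $2^a\ell$. We also classify the congruences modulo $\ell$ on all progressions modulo $2^a3^b\ell$. They form two families for each $\ell$ and five sporadic families. For the Cesaro function $\Ces$ we show that Waldherr's list of congruences on progressions of prime modulus is complete.
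\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Ramanujan showed that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$. This raises two questions. Do such congruences extend to prime powers, and are there others of the same shape? For the partition function the first question was answered by Watson and Atkin, and the second by Ahlgren-Boylan \cite{AB}. We study them for the mock theta functions
\begin{align*}
\omega(\tau)&:=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}=\sum_{n\ge0}a_\omega(n)q^n,\\
\Ces(\tau)&:=2\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\sum_{n\in\Z}\frac{q^{n(n+1)/2}}{1+q^n}=\sum_{n\ge0}a_\Ces(n)q^n,
\end{align*}
where $q=e^{2\pi i\tau}$.

Building on Zwegers \cite{Zw}, Garthwaite-Penniston \cite{GP} proved that $\omega$ has infinitely many congruences $a_\omega(An+B)\equiv0\pmod{\ell^k}$ for each prime $\ell\ge5$; see also \cite{AFFG}. Their $A$ involves an auxiliary prime supplied by Chebotarev's theorem. The first explicit examples are due to Waldherr \cite{Wa}:
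\begin{gather}
a_\omega(40n+27)\equiv a_\omega(40n+35)\equiv0\pmod5,\label{W1}\\
a_\Ces(3n+1)\equiv0\pmod3,\qquad a_\Ces(7n+B)\equiv0\pmod7\quad(B=2,3,5).\label{W2}
\end{gather}
An elementary proof of \eqref{W1} was given in \cite{APSY}, and L.~Wang \cite{LW} found analogues modulo $11$. Baruah-Begum \cite{BB} obtained further congruences modulo $5$. Chen-Chen-Garvan \cite{CCG} proved congruences between two coefficients of $\omega$ modulo powers of $5$ and $7$.

In the other direction, $\omega$ has no congruence modulo $3$ on any progression \cite{AK}. Andersen \cite{An} showed that a congruence modulo $\ell\ge5$ forces $\ell\mid A$ and $\leg{-3B-2}{\ell}\ne1$. W.~Wang \cite{WW} recently excluded $A=\ell$. He also proved that a fixed mock theta function has congruences with $A=\ell$ for only finitely many $\ell$.

We show that powers of $2$ can replace the auxiliary prime. For $n\ge0$ and a prime $\ell\ge5$ write
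\begin{equation}\label{notation}
3n+2=4^jN\quad\text{with }4\nmid N,\qquad\delta:=\leg{-N}{\ell}.
\end{equation}
Then \eqref{W1} is the case $\ell=5$, $j=0$, $N\equiv3\pmod8$, $\delta=-1$. Put $\rho_5:=24$. For $\ell\ge7$ let $\rho_\ell$ be the order of $\GL_{2\lfloor(\ell+1)/3\rfloor}(\F_\ell)$.

\begin{theorem}\label{thmA}
Let $\ell\ge5$ be prime, $k\ge1$ and $N\equiv3\pmod8$. Then
\[a_\omega(n)\equiv0\pmod{\ell^k}\]
if $\delta=-1$ and $\rho_\ell\ell^{k-1}\mid j+1$. The same holds if $\ell\,\|\,N$ and $\rho_\ell\ell^{k}\mid j+1$.
\end{theorem}

For each such $j$, the first case gives $\frac{\ell-1}2$ progressions modulo $2^{2j+3}\ell$. Modulo $\ell$ we can find all congruences of this shape.

\begin{theorem}\label{thmB}
For each prime $\ell\ge5$ there are positive integers $e(\ell,-1)$ and $e(\ell,0)$ with the following property. Let $A=2^a3^b\ell^c$ with $c\ge1$, let $0\le B<A$, and assume $c=1$ if $\ell\mid3B+2$. Then $a_\omega(An+B)\equiv0\pmod\ell$ for all $n\ge0$ if and only if every member of the progression, written as in \eqref{notation}, satisfies one row of the following table.
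\[
\begin{array}{c|c|l|l}
\ell&\delta&N&j\\\hline
\text{any}&-1\text{ or }0&3\bmod8&-1\bmod e(\ell,\delta)\\
5&0&1,2\bmod4&1\bmod4\\
7&-1&7\bmod8&0\bmod7\\
7&-1&1,2\bmod4&5\bmod7\\
11&0&1,2\bmod4&6\bmod110\\
19&-1&1,2\bmod4&17\bmod20
\end{array}
\]
We have $e(\ell,-1)=1,7,1,84,20$ for $\ell=5,7,11,13,19$, and $e(\ell,0)=4,3,110$ for $\ell=5,7,11$.
\end{theorem}

The smallest sporadic cases, which we have not found in the literature, are
\begin{align*}
a_\omega(56n+7)\equiv a_\omega(56n+23)\equiv a_\omega(56n+31)&\equiv0\pmod7,\\
a_\omega(80n+6)\equiv a_\omega(80n+66)&\equiv0\pmod5.
\end{align*}
For progressions of exactly Waldherr's shape the list is finite.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item Let $\ell\ge5$ be prime and $0\le B<8\ell$. Then $a_\omega(8\ell n+B)\equiv0\pmod\ell$ for all $n\geq0$ exactly in the cases
\[\ell=5,\ B=27,35;\qquad\ell=7,\ B=7,23,31;\qquad\ell=11,\ B=19,51,59,67,83.\]
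\item The only congruences $a_\Ces(\ell n+B)\equiv0\pmod\ell$ with $\ell$ prime and $0\le B<\ell$ are those in \eqref{W2}.
\end{enumerate}
\end{theorem}

We do not claim that $\rho_\ell$ is minimal. Theorem \ref{thmB} leaves open the progressions for which $A$ has other prime factors, and those with $\ell^2\mid A$ and $\ell\mid3B+2$.

The proofs rest on a Hecke operator at $2$, which exists although $2$ divides the level of $\omega$. Its recurrence is periodic modulo $\ell^k$. This way of producing congruences is due to Yang \cite{Ya}, who used primes not dividing the level. We control the period with the Borcherds products of Bruinier-Ono \cite{BO}, which were applied to congruences for $\omega$ in \cite{Berg}. To exclude further congruences we pair $\omega$ with ternary theta series in the style of Gross \cite{Gr}. Passing from a congruence to a Hecke transform killed by $q\frac d{dq}$ is also the starting point of \cite[\S2.2]{WW}. No computer search is needed.

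\section{Basic facts about harmonic weak Maass forms}

Unless stated otherwise, $\ell\ge5$ is prime and congruences are modulo $\ell$, or modulo a prime above $\ell$. Put $\Theta:=q\frac d{dq}$. We use the following standard facts on modular forms modulo $\ell$ of integral weight and level prime to $\ell$, with poles allowed at the cusps \cite{Ka,Se}.
\begin{itemize}
\item We have $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$. The zeros of $E_{\ell-1}$ are the supersingular points. They are simple, and $E_{\ell+1}$ does not vanish there.
\item The operator $\Theta$ raises the weight by $\ell+1$ and acts as $q\frac d{dq}$ at every cusp. A form killed by $\Theta$ equals $E_{\ell-1}^aF^\ell$ for some form $F$ and some $a\ge0$.
\item Non-zero forms whose weights are distinct modulo $\ell-1$ have linearly independent expansions.
\end{itemize}
The next lemma goes back to Kiming-Olsson \cite{KO}; compare \cite[Lemma 2.5]{WW}.

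\begin{lem}\label{transfer}
Let $f=\sum a(x)q^x$ be weakly holomorphic of weight $\frac12$ and level prime to $\ell$, with $\ell$-integral coefficients.
\begin{enumerate}
\item If $a(x)\equiv0$ on a class $x\equiv x_0\not\equiv0$, then $a(x)\equiv0$ whenever $\leg x\ell=\leg{x_0}\ell$.
\item Let $S$ be the set of $x$ with a given value of $\leg x\ell$, or the set of $x$ with $\ell\,\|\,x$. If $a(x)\equiv0$ on $S$, then the same holds for the coefficients of $\tau^{-1/2}f(-1/\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\eta^{\ell^2}\equiv\eta(\ell^2\tau)$, we may replace $f$ by the form $F=f\eta^{\ell^2}$ of integral weight. In (1) we have $\sum_{i=1}^{\ell-1}x_0^{-i}\Theta^iF\equiv0$. Separating weights gives $\Theta^{(\ell+1)/2}F\equiv-\leg{x_0}\ell\Theta F$, as required. The hypothesis in (2) says that $\Theta^{(\ell+1)/2}F\equiv\pm\Theta F$, or that $F-\Theta^{\ell-1}F$ is zero, or that it is an $\ell^2$-th power up to factors $E_{\ell-1}$. None of these conditions depends on the cusp.
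\end{proof}

For $m\in\{3,6\}$ put $\chi:=\leg{-3}\cdot$ and $\Gamma:=\SL_2(\Z)$. For $m=2$ put $\chi:=\leg{-4}\cdot$ and $\Gamma:=\Gamma_0(2)$. Consider a series $H=\sum_Dc_H(D)q^{-D/4m}$ supported on the $D$ with $D\equiv r^2\pmod{4m}$ for some $r$ with $\chi(r)\ne0$. We call $H$ a \emph{form of index $m$ and weight $\kappa$} if
\[\sum_{r\in\Z}\ \sum_{D\equiv r^2\ (4m)}\chi(r)c_H(D)q^{(r^2-D)/4m}\zeta^r\]
is a weakly holomorphic Jacobi form of weight $\kappa+\frac12$ and index $m$ on $\Gamma$. In weight $\frac12$ we also allow the theta components to be holomorphic parts of harmonic weak Maass forms.

For a prime $p\nmid2m$ let $\cT_p$ be $p$ times the Hecke operator of \cite[\S4]{EZ}. In weight $\frac12$ it is given by
\begin{equation}\label{hecke}
c_{\cT_pH}(D)=p\chi(p)c_H(p^2D)+\leg Dpc_H(D)+\chi(p)c_H(D/p^2).
\end{equation}
This operator, like those below, acts by the same formula on the coefficients of $\Gamma(\frac12,\frac{\pi Dy}m)q^{-D/4m}$ in the non-holomorphic part. For weakly holomorphic $H$ of weight $\kappa$ with $\ell$-integral coefficients, the form
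\begin{equation}\label{vartheta}
\vartheta H:=E_{\ell-1}\left(\Theta H-\tfrac\kappa{12}E_2H\right)+\tfrac\kappa{12}E_{\ell+1}H\equiv\Theta H
\end{equation}
has weight $\kappa+\ell+1$. We write $H^{(\delta)}$ for the part of $H$ with $\leg D\ell=\delta$.

\begin{lem}\label{sturm}
Let $H$ have weight $\frac12$, index $m\in\{3,6\}$ and integral coefficients.
\begin{enumerate}
\item Suppose that $(\cT_\ell-\ell-1)H$ is weakly holomorphic. Then $H^{(-1)}\equiv0$ if this holds for the terms with $D\ge-m(2\ell+3)/6$.
\item Suppose that $m=6$ and $H$ is weakly holomorphic. Then $H^{(0)}\equiv0$ if this holds for the terms with $D\ge-\ell^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be weakly holomorphic of weight $\kappa$, with order greater than $\kappa/12$ modulo $\ell$. A theta component of $F$ has a finite orbit under the metaplectic group. The orbit consists of $\Z[\frac16,e^{2\pi i/24}]$-combinations of components. Its $i$-th elementary symmetric function has level one, weight $i\kappa$, and order greater than $i\kappa/12$ modulo $\ell$. All these functions vanish modulo $\ell$ by Sturm's theorem, so $F\equiv0$.

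For (1) take $F=\vartheta(\cT_\ell-\ell-1)H\equiv-2\Theta H^{(-1)}$, of weight $\ell+\frac32$. For (2) take
\[F=E_{\ell-1}^{(\ell+1)/2}H-\leg{-24}\ell\vartheta^{(\ell-1)/2}\cT_\ell H\equiv H^{(0)},\]
of weight $\ell^2/2$.
\end{proof}

\section{The Cesaro function $\Ces$}

By \cite[\S3]{Wa}, the series $H:=q^{-1/8}\Ces=q^{-1/8}(1+3q-7q^2+\cdots)$ is the holomorphic part of a harmonic weak Maass form of weight $\frac12$ on $\Gamma_0(2)$, with the multiplier of $\eta^{-3}$. Its shadow is a multiple of $\eta^3$, and it decays at the cusp $0$. So $H$ has index $2$. The forms $G_p:=(\cT_p-p-1)H$ are weakly holomorphic and vanish at $0$. Let $E:=1+24q+24q^2+\cdots$ be the generator of $M_2(\Gamma_0(2))$.

\begin{proof}[Proof of Theorem \ref{thmC} (2)]
The first three coefficients settle $\ell=2,3$. Suppose that there is a congruence with $\ell\ge5$, and put $\delta=\leg{1-8B}\ell$. We must show that $\ell=7$ and $\delta=-1$.

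Let $\delta=1$, and take a prime $p\equiv1\pmod\ell$. By \eqref{hecke}, $G_p$ vanishes on the class $D\equiv1-8B$. So $G_p^{(1)}\equiv0$ by Lemma \ref{transfer}. This contradicts $c_{G_p}(p^2)=\pm1$.

Let $\delta=0$. Then $G_\ell^{(0)}\equiv\pm H(\ell^2\tau)$. The form $F=G_\ell\eta^{3\ell^2}$ is holomorphic on $\Gamma_0(2)$, and
\[\pm(F-\Theta^{\ell-1}F)\equiv(H\eta^3)^{\ell^2}\equiv1+O(q^{2\ell^2})\]
has weight $(5\ell^2-1)/2$. Subtracting $E^{\ell^2}$ gives a form $-24q^{\ell^2}+\cdots$ of this weight. This contradicts the Sturm bound $(5\ell^2-1)/8$.

Let $\delta=-1$ and $\ell\ne7$. By \eqref{hecke} and Lemma \ref{transfer} we have $\Theta G_\ell\equiv0$. Modulo $\ell$ the principal part of $G_\ell$ is $\pm q^{-\ell^2/8}$. Put $u=\eta(2\tau)^2/\eta(\tau)$ and $v=\eta(\tau)^2/\eta(2\tau)$. Define
\[g:=u^\ell v^2\ \text{ if }\ell\equiv1\ (4),\qquad g:=u^{\ell-8}v^6E\ \text{ if }\ell\equiv3\ (4).\]
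This is a cusp form of weight $1+\ell/2$. Its coefficient of $q^{\ell/8}$ is $1$ or $\ell+4$, so the constant term of $G_\ell g^\ell$ is prime to $\ell$.

In the local parameter at $0$, the exponents of $G_\ell$ lie in $\frac34+\Z$ and those of $g^\ell$ lie in $\frac14+\Z$. Since $\Gamma_0(2)$ is generated by $-1$ and parabolic elements, $G_\ell g^\ell$ has trivial multiplier. It has weight $(\ell+1)^2/2$ and is killed by $\Theta$. Hence it is congruent to $F^\ell$, where the weight of $F$ is less than $\ell+1$ and congruent to $2$ modulo $\ell-1$. So we may take $F$ of weight $2$. As $F$ vanishes at $0$, the residue theorem shows that its constant term is zero. This is a contradiction.
\end{proof}

\section{The mock theta function $\omega$}

\subsection{A Hecke operator at the prime 2}
Let $\sum a_{\mathrm f}(n)q^n=1+q+\cdots$ be Ramanujan's third order mock theta function $\mathrm f$. Put $\nu(D):=2$ for odd $D$ and $\nu(D):=1$ for even $D$. Define $h=\sum c_h(D)q^{-D/24}$ by
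\[c_h(1-24n):=a_{\mathrm f}(n),\qquad c_h(-4(3n+2)):=-4(-1)^na_\omega(n).\]
By \cite[Theorem 3.6]{Zw}, in the formulation of \cite[\S8.2]{BO}, $h$ is a form of index $6$ and weight $\frac12$. Its non-holomorphic part is a multiple of $\sum_{n\ge1}\frac{\chi(n)}{\nu(n)}\Gamma(\frac12,\frac{\pi n^2y}6)q^{-n^2/24}$.

For any $H$ of this index and weight, let $F_1$ be its part with $D$ odd, and put
\[F_2:=-\tfrac12\sum_N(-1)^Nc_H(-4N)q^{N/6},\qquad F_3:=-\tfrac12\sum_Nc_H(-4N)q^{N/6}.\]
After completion these satisfy Zwegers' transformation law
\begin{equation}\label{zw}
(F_1,F_2,F_3)(-1/\tau)=\sqrt{-i\tau}\,(F_2,F_1,-F_3)(\tau).
\end{equation}

The operator $V=V_2$ of \cite[\S4]{EZ} doubles the index. It sends a form of index $3$ with coefficients $c(D)$ to the form of index $6$ with coefficients $c(D)-c(D/4)$. Conversely, let $H$ have index $6$. Apply $V$, and add the theta components numbered $2r$ and $2r+12$ of the resulting Jacobi form of index $12$. This gives the components of a form $V^*H$ of index $3$, with coefficients
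\[c_H^*(D):=\nu(D)c_H(D)-2c_H(4D)\qquad(D\equiv0,1\bmod4).\]
We set $c_H^*(D):=0$ for all other $D$. Define $T:=VV^*-3$. For $D\equiv0,1,4\pmod8$ this means
\begin{equation}\label{T}
c_{TH}(D)=-2c_H(4D)-\begin{cases}c_H(D)&\text{if $D$ is odd},\\2c_H(D)&\text{if }D/4\equiv2,3\pmod4,\\\nu(D/4)c_H(D/4)&\text{if }D/4\equiv0,1\pmod4.\end{cases}
\end{equation}
On the non-holomorphic part of $h$, the operators $T$ and $\cT_\ell$ act as $3$ and $\ell+1$. So for $H\in\Z[T]h$ both $(T-3)H$ and $(\cT_\ell-\ell-1)H$ are weakly holomorphic. The principal part of such an $H$ is supported on the $D=4^i$. By \eqref{T},
\begin{equation}\label{lambda}
\sum_{i\ge0}c_{r(T)h}(4^i)=r(-3)\qquad(r\in\Z[X]).
\end{equation}

Let $U_j,P_j,R_j\in\Z[X]$ be the solutions of $Y_{j+1}=XY_j-2Y_{j-1}$ with
\[(U_{-1},U_0)=(0,1),\qquad(P_{-1},P_0)=(-1,1),\qquad(R_{-1},R_0)=(2,X+1).\]
Induction on $j$ using \eqref{T} gives
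\begin{equation}\label{chain}
(-2)^jc_H(-4^{j+1}N)=\begin{cases}c_{U_j(T)H}(-4N)&\text{if }N\equiv3\pmod8,\\c_{P_j(T)H}(-4N)&\text{if }N\equiv1,2\pmod4,\\-\frac12c_{R_j(T)H}(-N)&\text{if }N\equiv7\pmod8.\end{cases}
\end{equation}
The matrix $\bM:=\left(\begin{smallmatrix}X&-2\\1&0\end{smallmatrix}\right)$ of the recurrence satisfies
\begin{equation}\label{matrix}
\bM^{j+1}=U_j\bM-2U_{j-1}.
\end{equation}

\subsection{Congruences modulo prime powers}
Let $\Delta<0$ be a fundamental discriminant with $\Delta\equiv13\pmod{24}$. For $H\in\Z[T]h$ define
\[\Phi(H):=\sum_{n\ge1}b_H(n)q^n,\qquad b_H(n):=\sum_{d\mid n}d\chi(d)\leg\Delta{n/d}c_H^*(d^2\Delta).\]
The sum over powers of $2$ telescopes. With \eqref{chain} we get, for odd $n$,
\begin{equation}\label{lift}
b_H(2^jn)=-2\sum_{d\mid n}d\chi(d)\leg\Delta{n/d}c_{U_j(T)H}(4d^2\Delta).
\end{equation}
In particular $\Phi(TH)=\Phi(H)|T_2$, where $T_2$ is the usual Hecke operator in weight $2$.

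The principal part of $V^*h$ is $2q^{-1/12}$, and $\pm\sqrt\Delta\,\Phi(h)\frac{dq}q$ is the logarithmic differential of its twisted Borcherds product. So \cite[Theorem 6.1]{BO} gives the following; compare \cite[\S4.5]{CD}.

\begin{prop}[Bruinier-Ono]\label{bo}
The differential $\sqrt\Delta\,\Phi(h)\frac{dq}q$ is meromorphic on $X_0(3)$. Its poles are simple, lie at Heegner points of discriminant $\Delta$, and have residues in $\Z[\frac16]$.
\end{prop}

Let $M^!_w$ be the module of weakly holomorphic forms of weight $w$ on $\Gamma_0(3)$ with coefficients in $\Z_{(\ell)}$. Let $\mathsf Tg$ be the trace of $g(2\tau)$ from $\Gamma_0(6)$ to $\Gamma_0(3)$, so that $\mathsf T=2^{1-w}T_2$. We filter $M_0^!$ by
\[\mathcal F_i:=\sum_{a,b\geq0,\ 2a+b\ge i}\ell^aE_{\ell-1}^bM^!_{-b(\ell-1)}.\]

\begin{lem}\label{filt}
With $X=\mathsf T$, the matrix $\bM^{\rho_\ell}-1$ maps $\mathcal F_i\oplus\mathcal F_i$ into $\mathcal F_{i+1}\oplus\mathcal F_{i+1}$.
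\end{lem}
\begin{proof}
We have $E_{\ell-1}(2\tau)=E_{\ell-1}(\tau)+\ell E'$ with $E'$ an $\ell$-integral form on $\Gamma_0(2)$. Hence $\mathsf T$ acts on
\[W_w:=M_w^!/(\ell M_w^!+E_{\ell-1}M^!_{w-\ell+1}).\]
Moreover $\mathsf T(\ell^aE_{\ell-1}^bg)-\ell^aE_{\ell-1}^b\mathsf Tg\in\mathcal F_{2a+b+1}$ for $g\in M^!_{-b(\ell-1)}$. So the $\mathsf T$-module $\mathcal F_i/\mathcal F_{i+1}$ is a quotient of a sum of modules $W_w$. It suffices to prove $\bM^{\rho_\ell}=1$ on $W_w\oplus W_w$. The dimension of $W_w$ is at most $\lfloor(\ell+1)/3\rfloor$, the number of supersingular points on $X_0(3)$. This settles $\ell\ge7$.

Let $\ell=5$. Multiplication by $E_6$ maps $W_w$ isomorphically to $W_{w+6}$. It scales $\mathsf T$ by $\frac12$, because $2E_6(2\tau)-E_6(\tau)\equiv E_4E$. One of the two supersingular points is elliptic, so $W_2$ and $W_4$ have dimension at most one. They are spanned by Eisenstein series with $T_2$-eigenvalues $3$ and $9$. The space $W_6$ is spanned by $E_6$ and $\eta(\tau)^6\eta(3\tau)^6$, with eigenvalues $33$ and $-6$. Thus $\mathsf T$ is diagonalizable on every $W_w$, with eigenvalues $\lambda\in\F_5$. Each polynomial $x^2-\lambda x+2$ has distinct roots in $\F_{25}^\times$, so $\bM^{24}=1$.
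\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $-N=d^2\Delta$ with $\Delta$ as above. Then $d$ is prime to $6\ell$, and $\ell$ does not split in $\Q(\sqrt\Delta)$. Suppose that $j+1=\rho_\ell s$ with $\ell^u\mid s$.

The Hauptmodul $t:=(\eta(\tau)/\eta(3\tau))^{12}$ vanishes at the cusp $0$. Let $g_n=q^{-n}+O(1)$ be the unique such element of $t\Z[t]$. For odd $n$, comparing principal parts and values at $0$ gives $g_{2^jn}=U_j(\mathsf T)g_n$. By \eqref{matrix}, $U_j$ is an entry of
\[\bM^{j+1}-1=\sum_{i\ge1}\binom si(\bM^{\rho_\ell}-1)^i.\]
So Lemma \ref{filt} gives $g_{2^jn}\in\sum_{i\ge1}\binom si\mathcal F_i$.

Let $v$ be a valuation with $v(\ell)=1$, and let $z$ be a Heegner point of discriminant $\Delta$. A lift of $z$ to $Y_1(9)$ is defined over the ray class field modulo $9$, in which $\ell$ has ramification index at most $2$. Its reduction is supersingular. Hence $v(g(z))\ge i/2$ for $g\in\mathcal F_i$, and
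\[v(g_{2^jn}(z))\ge\min_{i\ge1}\left(u-v(i)+\tfrac i2\right)=u+\tfrac12.\]
Apply the residue theorem to $g_{2^jn}\sqrt\Delta\,\Phi(h)\frac{dq}q$. It gives $v(\sqrt\Delta\,b_h(2^jn))\ge u+\frac12$. So the integer $b_h(2^jn)$ is divisible by $\ell^{u+1}$ if $\ell\nmid\Delta$, and by $\ell^u$ otherwise. By \eqref{lift} and induction over the divisors of $d$, the same holds for $c_{U_j(T)h}(-4N)$. Now use \eqref{chain}.
\end{proof}

\subsection{Sieving out residue classes}

\begin{lem}\label{radu}
Suppose that the congruence in Theorem \ref{thmB} holds, and let $j,N_0,\delta$ belong to a member of the progression. Then $\delta\ne1$. Moreover $c_h(-4^{j+1}N)\equiv0$ for all integers $N\in N_0\Z_2^{\times2}$ with $\leg{-N}\ell=\delta$.
\end{lem}
\begin{proof}
The first claim is \cite[Theorem 1.3]{An}. For the second we use \cite[Lemma 4.3]{An}, which adapts a lemma of Radu. It states that if $\leg{-3B-2}p=-1$ for some prime $p\mid A$, then the congruence also holds on $3n+2\equiv x^2(3B+2)\pmod{3A}$ for every $x$ prime to $6A$.

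We may assume $N>0$ and $N\equiv2\pmod3$. Then $4^jN$ lies in such a class. Choose a prime $p\nmid6A$ with $\leg{-N}p=-1$, and take $x\equiv1\pmod p$. Now apply the quoted lemma to the subprogression modulo $Ap$ on which $3n+2\equiv4^jN\pmod p$.
\end{proof}

From now on $\delta\in\{-1,0\}$.

\begin{prop}\label{sieve}
Let $H\in\Z[T]h$. Let $N$ and $D$ run over integers with $\leg{-N}\ell=\leg D\ell=\delta$.
\begin{enumerate}
\item If $c_H(-4N)\equiv0$ for all $N\equiv3\pmod8$, then $c_H^*(4D)+c_H^*(D)\equiv0$ for all $D$.
\item Let $n\equiv1,2\pmod4$. If $c_H(-4N)\equiv0$ for all $N\in n\Z_2^{\times2}$, then $c_H(4D)+\nu(D)c_H(D)\equiv0$ for all $D$.
\item If $c_H(-N)\equiv0$ for all $N\equiv7\pmod8$, then $c_H(D)\equiv0$ for all $D$ with $\ell^2\nmid D$.
\end{enumerate}
\end{prop}
\begin{proof}
For (3), the weakly holomorphic form $G=(\cT_\ell-\ell-1)H$ has $c_G(D)\equiv(\delta-1)c_H(D)$ for the $D$ in question. Apply Lemma \ref{transfer} and \eqref{zw} to its component $F_1$.

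For the other parts we compute expansions at the cusp $0$. Put $Z:=-2F_3(2\tau)=\sum c_H(-4N)q^{N/3}$, where $N$ is now unrestricted. For $s$ a power of $2$, let $Z_{n,s}$ be the part with $N\equiv n\pmod s$. Put
\[(f\|s)(\tau):=(-is\tau)^{-1/2}f\left(-1/(s^2\tau)\right),\qquad\text{so that}\quad(f\|2s)(\tau)=\sqrt2\,(f\|s)(4\tau).\]
We transform the completed functions and display only holomorphic parts. By \eqref{zw},
\[2Z_{n,2}\|2=-Z-2(-1)^nF_1(2\tau).\]

Let $\theta=\sum_{n\in\Z}q^{n^2}$. By \eqref{zw}, the quotient $F_3(\tau)\theta(\tau/2)^3/\eta(\tau)^8$ has trivial multiplier under $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. The character of $\eta^8$ is trivial on matrices whose trace is divisible by $3$. So for $4\mid s$ and $d>0$, the matrix $\left(\begin{smallmatrix}3a&*\\s&3d\end{smallmatrix}\right)\in\SL_2(\Z)$ acts on $Z$ with the $\theta$-multiplier $\leg s{3d}\epsilon_{3d}^{-1}$. Here $\epsilon_x$ is $1$ or $i$ for $x\equiv1$ or $3\pmod4$. With $\zeta_s=e^{2\pi i/s}$ this reads
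\[Z(\tau+\tfrac{3a}s)\|s=\zeta_8\leg s{3d}\epsilon_{3d}^{-1}Z(\tau-\tfrac{3d}s).\]
Since $2Z_{n,s}=Z_{n,s/2}+\frac2s\sum_{a\text{ odd}}\zeta_s^{-na}Z(\tau+\frac{3a}s)$, we obtain
\begin{gather}
2Z_{n,s}\|s=\sqrt2\,(Z_{n,s/2}\|\tfrac s2)(4\tau)+\sum_N\sigma_s(n,N)c_H(-4N)q^{N/3},\label{rec}\\
\sigma_s(n,N):=\frac{2\zeta_8}s\sum_{\substack{0<a,d<s\\9ad\equiv1\ (s)}}\leg s{3d}\epsilon_{3d}^{-1}\zeta_s^{-na-Nd}.\notag
\end{gather}
We need three of these sums.
\begin{itemize}
\item $\sqrt2\,\sigma_4$ equals $1$ for $n+N\equiv0,3\pmod4$, and $-1$ otherwise.
\item $\sigma_8$ equals $1$ or $-1$ for $n+N\equiv3$ or $7\pmod8$, and $0$ otherwise.
\item $\sigma_{16}=0$ if $n\equiv2\pmod4$ and $4\mid N$, since $a\mapsto a+4$ changes the sign of each term.
\end{itemize}
Substituting in \eqref{rec} gives
\begin{align}
2\sqrt2\,Z_{n,4}\|4&=\sum_N\pm\bigl(c_H(-4N)+\nu(N)c_H(-N)\bigr)q^{N/3}\qquad(n=1,2),\label{Z4}\\
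4Z_{3,8}\|8&=-\sum_N(-1)^N\bigl(c_H^*(-4N)+c_H^*(-N)\bigr)q^{4N/3}.\label{Z8}
\end{align}

The classes in (1) and (2) contain no $N$ with $-N$ a square. So the corresponding $Z_{n,s}$ are weakly holomorphic, and Lemma \ref{transfer} applies to them. Part (1) follows from \eqref{Z8}.

In (2) we find that $Z_{n,s}\|s$ vanishes on $\leg{-N}\ell=\delta$, with $s=8$ for odd $n$ and $s=16$ for even $n$. Taking the terms with $4\mid N$ in \eqref{rec}, once or twice, gives the same for $Z_{n,4}\|4$. Now use \eqref{Z4}.
\end{proof}

Define
\begin{align*}
I_\delta&:=\{r\in\F_\ell[X]:(r(T)h)^{(\delta)}\equiv0\},\\
J_\delta&:=\{r\in\F_\ell[X]:c_{r(T)h}(-4N)\equiv0\text{ for all }N\equiv3\ (8)\text{ with }\leg{-N}\ell=\delta\}.
\end{align*}
By \eqref{T}, $I_\delta$ is an ideal. It is non-zero, since Lemma \ref{sturm} imposes only finitely many linear conditions on the multiples of $X-3$.

The set $J_\delta\supset I_\delta$ is also an ideal. Indeed, let $r\in J_\delta$ and $H=r(T)h$. Proposition \ref{sieve} (1) with $D=-N\equiv5\pmod8$ gives $c_{TH}(-4N)=-2c_H(-16N)\equiv0$.

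Let $e(\ell,\delta)$ be the order of $\bM$ modulo scalars over the finite ring $\F_\ell[X]/J_\delta$, with $e(\ell,\delta)=1$ if this ring is zero.

\begin{prop}\label{reduce}
\begin{enumerate}
\item We have $U_j\in J_\delta$ if and only if $e(\ell,\delta)\mid j+1$.
\item If $N_0\equiv1,2\pmod4$ in Lemma \ref{radu}, then $(X-3)P_j\in I_\delta$ and $P_j\in J_\delta$.
\item If $N_0\equiv7\pmod8$ in Lemma \ref{radu}, then $(X-3)R_j\in I_\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from \eqref{matrix}. For (2), use \eqref{chain} and apply Proposition \ref{sieve} to $H=P_j(T)h$. The relation $c_H(4D)\equiv-\nu(D)c_H(D)$ with $D\equiv5\pmod8$ gives $P_j\in J_\delta$. Inserted in \eqref{T}, the relation gives $(TH)^{(\delta)}\equiv3H^{(\delta)}$.

For (3), apply Proposition \ref{sieve} to $H=R_j(T)h$. If $\delta=0$, then Lemma \ref{sturm} (2) for $(T-3)H$ removes the restriction $\ell^2\nmid D$.
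\end{proof}

\subsection{Application of Sturm's theorem}
We use the following coefficients.
{\small
\[\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccccccc}
n&0&1&2&3&4&5&6&7&10&11&14&18&22&26&30&58\\\hline
a_\omega(n)&1&2&3&4&6&8&10&14&29&36&68&146&296&566&1038&35260
\end{array}\]}
They give $c_h(-140)=144$ and, by \eqref{T},
\[\begin{array}{c|rrrr}
D&-8&-20&-23&-44\\\hline
c_h(D)&-4&8&1&16\\
c_{Th}(D)&32&64&-113&544\\
c_{T^2h}(D)&-536&-9168&-16491&-564128
\end{array}\]

\begin{prop}\label{small}
We have $e(5,-1)=e(11,-1)=1$. In the following cases $I_\delta=J_\delta$, with the stated generator.
\[\begin{array}{c|c|c|c}
(\ell,\delta)&\text{generator}&e(\ell,\delta)&D\text{ to be tested}\\\hline
(7,-1)&X+1&7&-8\\
(13,-1)&X^2+2X-1&84&-8,-20\\
(19,-1)&(X-1)(X+2)&20&-20,-23\\
(5,0)&X-3&4&-20\\
(7,0)&X-3&3&\text{none}\\
(11,0)&(X-3)^2&110&-44
\end{array}\]
\end{prop}
\begin{proof}
For $\ell=5,11$, Lemma \ref{sturm} (1) applies to $V^*h$ with no coefficient to test. Since $c_h^*(-N)=-2c_h(-4N)$ for $N\equiv3\pmod8$, we get $1\in J_{-1}$. This recovers \eqref{W1} and the congruences modulo $11$.

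The last column lists the $D$ required by Lemma \ref{sturm}. Testing them shows that each generator lies in $I_\delta$. No proper divisor of it lies in $J_\delta$, as one sees at $D=-140$ for $(5,0)$ and $(7,0)$, and at $D=-44$ otherwise.

For $(7,-1)$ the matrix $\bM$ is non-scalar with a double eigenvalue, so $e=7$. In the other cases $e$ is the order of the ratio of its eigenvalues. For example, for $(13,-1)$ this ratio is $10+3\sqrt2$, whose seventh power is $-2$.
\end{proof}

The prime $43$ needs a separate argument.

\begin{lem}\label{l43}
For $\ell=43$, every $r\in I_{-1}$ is divisible by $X^4+X^3-7X^2-3X+8$.
\end{lem}
\begin{proof}
Take $\Delta=-11$, a non-residue modulo $43$. By \eqref{lift} we have $\Phi(h)|r(T_2)\equiv0$. There are two Heegner points, exchanged by $t\mapsto729/t$. As $b_h(1)=-32$ and $b_h(2)=34\,b_h(1)$, Proposition \ref{bo} gives
\[\Phi(h)\frac{dq}q=\frac{32\,dt}{t^2-10t+729}.\]
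In $\F_{43}(i)$ the poles are $5\pm4i$. On residue divisors, $T_2$ replaces a point $x$ by the three roots $y$ of the modular equation between $t(\tau)$ and $t(2\tau)$,
\[x^3+y^3-24xy(x+y)-729xy-x^2y^2=0.\]
This equation is invariant under conjugation and under $x\mapsto x':=729/\bar x$. Modulo $43$ its roots are as follows.
\[\begin{array}{l|l}
x&y\\\hline
x_1=x_1'=5+4i&x_2,\ x_2',\ x_3\\
x_2=-15+i&x_1,\ \bar x_2,\ x_4\\
x_3=x_3'=-19+14i&x_1,\ \bar x_3,\ \bar x_3\\
x_4=3-9i&x_2,\ x_4',\ x_5\\
x_5=x_5'=-5+4i&x_4,\ x_4',\ \bar x_5
\end{array}\]
Let $z_a$ be the sum of the points of the set $\{x_a,x_a'\}$, minus its conjugate. Then $T_2$ maps $z_1,\dots,z_5$ to
\[z_2+z_3,\quad2z_1-z_2+z_4,\quad z_1-2z_3,\quad z_2+z_4+2z_5,\quad z_4-z_5.\]
The minimal polynomial of $z_1$ is the stated quartic. A rational differential whose $q$-expansion vanishes modulo $43$ has zero residues, so $r(T_2)z_1\equiv0$.
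\end{proof}

\subsection{Pairing with ternary theta series}
The aim of this section is the following result.

\begin{prop}\label{new}
Suppose that $\delta=-1$ and $\ell\notin\{7,13,19,43\}$, or that $\delta=0$ and $\ell\ge13$. Then $r(-3)\equiv0$ for every $r\in I_\delta$.
\end{prop}

Let $m\in\{3,6\}$, and let $\mu$ run modulo $2m/3$. A \emph{test form} is a holomorphic vector valued modular form $g=(g_\mu)$ with coefficients in $\Z_{(\ell)}$ and with the same representation as $\bigl(\sum_{r\equiv\mu}\chi(r)q^{r^2/4m}\zeta^r\bigr)_\mu$. Write $\sum_\mu g_\mu=\sum\beta(D)q^{D/4m}$.

For weakly holomorphic $H$ of index $m$, let $H_\mu$ be its part with $D\equiv\mu^2\pmod{4m/3}$. Then $\langle H,g\rangle:=\sum H_\mu g_\mu$ is a scalar form of level one, with constant term $\sum c_H(D)\beta(D)$. This constant term vanishes if the total weight is $2$.

\begin{lem}\label{pair}
Let $H$ be weakly holomorphic of weight $\frac12$ with integral coefficients and $H^{(\delta)}\equiv0$. Put $G=(\cT_\ell+\delta)H$. Then $\sum c_G(D)\beta(D)\equiv0$ for every test form of weight $\ell+\frac12$.
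\end{lem}
\begin{proof}
Put $n=(\ell-1)/2$. By \eqref{hecke}, $\vartheta^nG$ is congruent to $0$ if $\delta=-1$, and to $\pm E_{\ell-1}^{n+1}H$ if $\delta=0$. By \eqref{vartheta}, $\vartheta^nG=\alpha E_{\ell+1}^nG+E_{\ell-1}G'$ with $G'$ an $\ell$-integral form and $\alpha\equiv\prod_{i=0}^{n-1}\frac{2i+1}{24}\not\equiv0$. Hence $E_{\ell-1}$ divides $E_{\ell+1}^n\langle G,g\rangle$ modulo $\ell$, and so it divides $\langle G,g\rangle$. The quotient has weight $2$.
\end{proof}

We now construct test forms. Let $d\equiv3\pmod8$ be positive, squarefree and prime to $\ell$. Count the primes among $3,\ell$ that split in $\Q(\sqrt{-d})$. Call $d$ \emph{suitable} if this number is even and $m=6$, or odd and $m=3$. Let $\mathrm N(y,z)$ be the norm form of the ring of integers of $\Q(\sqrt{-d})$. Consider the following ternary $\Z_p$-lattices $(\Lambda_p,Q)$ with functions $\varphi_p$.
\[\begin{array}{l|l|l}
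p&Q(x,y,z)&\varphi_p\\\hline
2,\ m=6&(x^2+y^2+z^2)/d,\quad x\equiv y\equiv z\ (2)&1\\
2,\ m=3&(4xz-y^2)/d&1\\
3\nmid d&x^2+3\mathrm N(y,z)&\chi(x)\\
3\mid d&-x^2-y^2+dz^2&\chi(xy)\\
p\mid d,\ p>3&(4xz-y^2)/d&\gamma_p\\
\ell&x^2+\ell\,\mathrm N(y,z)&1\\
\text{other}&x^2+\mathrm N(y,z)&1
\end{array}\]
Here $\gamma_p$ is the genus character. If the binary form $[x,y,z]$ has rank one modulo $p$, then $\gamma_p$ is the Legendre symbol of its non-zero values. Otherwise $\gamma_p=0$.

All these spaces have determinant $d$ up to squares. Each $\Lambda_p$ contains a vector with $Q=1$ and $\varphi_p\ne0$. The space is anisotropic exactly for $p=2$ when $m=6$, and for non-split $p\in\{3,\ell\}$. For suitable $d$ this is an odd number of primes.

By the theorems of Hasse-Minkowski and Witt, there is then a positive definite lattice $\Lambda$ with these localizations and a vector $v_0\in\Lambda$ with $Q(v_0)=1$ and $\varphi(v_0)=\pm1$. Here $\varphi:=\prod\varphi_p$. For $n$ prime to $3d$ we have $\varphi(nv)=\leg n{3d}\varphi(v)$. In particular $\varphi(-v)=\varphi(2v)=\varphi(v)$.

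Let $L\subset\Lambda$ agree with $\Lambda$ at $\ell$, and with the dual of $\Lambda$ for $Q/4m$ at all other primes. Then $L$ is even. The $2$-part of $\Lambda/L$ is cyclic of order $2m/3$, generated by $v_0$. For a harmonic polynomial $\cP$ put
\[g_\mu:=\sum_{v\in\Lambda,\ v-\mu v_0\in L_2}\varphi(v)\cP(v)q^{Q(v)/4m}.\]

\begin{lem}\label{theta}
The vector $g$ transforms under $\Gamma_0(\ell)$ like a test form of weight $\frac32+\deg\cP$. If $\Lambda_\ell$ is replaced by a unimodular lattice, it does so under $\SL_2(\Z)$.
\end{lem}
\begin{proof}
The theta series of the cosets of $L$ transform with the Weil representation \cite[Theorem 4.1]{Bo}. This is the tensor product of its $p$-parts. The $\ell$-part of the discriminant group is $(\Z/\ell)^2$, and $\Gamma_0(\ell)$ fixes the vector attached to $0$. The $2$-part is that of $(\Z/2m,r^2/4m)$.

For $p\mid3d$, the function $\varphi_p$ is an eigenvector of the finite Fourier transform. For $p=3$ this holds because the odd functions on $\Z/3$ form a line. For $p>3$, the multiples of $\gamma_p$ are the only functions on binary forms over $\F_p$ which $\mathrm{PGL}_2(\F_p)$ multiplies by $\leg{\det}p$. Indeed, the forms of rank one make up a single orbit, and every other stabilizer contains an element of non-square determinant.

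On the support of $\varphi_p$, the value $Q/4m$ is congruent to $1/4m$ modulo $\Z_p$. So $\varphi$ spans a character of the metaplectic group. On the translation $\tau\mapsto\tau+1$ it agrees with the character spanned by $\chi$. Such characters are determined by this value.
\end{proof}

\begin{lem}\label{inert}
Let $d$ be suitable and $\cP=1$.
\begin{enumerate}
\item If $n\in\{1,2\}$ and $nd<\ell$, then $\beta(n^2)=2\varphi(v_0)$.
\item Let $H$ be as in Lemma \ref{pair} with $\delta=-1$, and let its principal part be supported on powers of $4$. Then $\sum_ic_H(4^i)\beta(4^i)\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $Q(v)=n^2$, and normalize the bilinear form by $(v,v)=Q(v)$. The table shows that $d(v,v_0)$ is an integer, congruent to $n$ modulo $2$ and to $\pm nd$ modulo $\ell$. Its absolute value is at most $nd<\ell$. So it equals $\pm nd$, and $v=\pm nv_0$.

(2) We use Serre's trace argument \cite[\S3]{Se}. Put $\mathcal E=E_{\ell-1}(\tau)-\ell^{\ell-1}E_{\ell-1}(\ell\tau)\equiv1$. Under $\tau\mapsto-1/\tau$, the form $\mathcal E$ becomes $E_{\ell-1}(\tau)-E_{\ell-1}(\tau/\ell)\equiv0$, and $g$ becomes $\ell^{-1}$ times an $\ell$-integral series. Summing over $\ell$ translates multiplies a subseries by $\ell$. So the trace of $g\mathcal E$ to $\SL_2(\Z)$ is a test form of weight $\ell+\frac12$ congruent to $g$. Lemma \ref{pair} gives $\sum c_H(4^i)\beta(4^i\ell^2)\equiv0$.

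If $\ell$ is inert, then $\ell^2\mid Q(v)$ forces $v\in\ell\Lambda$. So $\beta(\ell^2D)=\leg\ell{3d}\beta(D)$, and we are done.

If $\ell$ splits, then $Q=x^2+\ell yz$ on $\Lambda_\ell$. Thus $\Lambda=\Lambda'\cap\Lambda''$ for two lattices unimodular at $\ell$, and the $v\in\Lambda$ with $\ell^2\mid Q(v)$ make up $\ell\Lambda'\cup\ell\Lambda''$. Hence
\[\beta(\ell^2D)=\leg\ell{3d}\bigl(\beta'(D)+\beta''(D)-\beta(D)\bigr).\]
Here $\beta'$ and $\beta''$ belong to test forms of weight $\frac32$, so they pair to zero with $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{new}]
Take $m=6$ and $H=(T-3)r(T)h$. By \eqref{lambda}, $\sum c_H(4^i)=-6r(-3)$. The shape of $\Lambda_2$ shows that $Q(v)=4^i$ with $i\ge1$ forces $v\in2\Lambda$. So $\beta(4^i)\equiv\beta(1)$ whenever $\ell-1$ divides $\deg\cP$.

\emph{The case $\delta=-1$.} By Lemma \ref{inert} it suffices to find a suitable $d<\ell$. If $\ell\equiv2\pmod3$, take $d=3$. Now let $\ell\equiv1\pmod3$. Then $11$ is suitable if $\leg{-11}\ell=1$, and $d\in\{19,51,187\}$ is suitable if $\leg{-d}\ell=-1$. Since
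\begin{equation}\label{symbols}
\leg{-51}\ell\leg{-187}\ell=\leg{-3}\ell\leg{-11}\ell,
\end{equation}
one of $11,51,187$ is suitable. This covers $\ell>187$. For the remaining primes take
\[\begin{array}{ll}
d=11&\text{for }\ell=31,37,67,97,103,157,163,181,\\
d=19&\text{for }\ell=127,151,\\
d=51&\text{for }\ell=61,73,79,109,139.
\end{array}\]

\emph{The case $\delta=0$.} Take $d=11$ and
\[\Lambda=\{(x,y,z)\in\Z^3:x\equiv y\equiv z\ (2),\ 3\mid x+y+z\},\qquad Q=\tfrac1{11}(x^2+y^2+z^2).\]
This lattice is unimodular at $\ell$ and has the listed localizations elsewhere. Its vectors with $Q=1$ are, up to sign, the six permutations of $(3,1,-1)$. By Lemmas \ref{pair} and \ref{theta}, it suffices to find $\cP$ of degree $\ell-1$ with $\beta(1)\not\equiv0$ and with $\beta(D)\equiv0$ for $\ell\mid D$.

Identify $v\in\Lambda_\ell$ with a polynomial $f_v(Y)=a+bY+cY^2$ of discriminant $-11Q(v)$. Let $p_i(v)$ be the coefficient of $Y^i$ in $f_v(Y)^{\ell-1}$. It is harmonic, because the linear forms $v\mapsto f_v(Y)$ are isotropic. Choose a rational harmonic polynomial $\cP\equiv p_1+2p_\ell$.

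We have $p_1\equiv-a^{\ell-2}b$. For $f_v\not\equiv0$, sum $f_v(Y)^{\ell-1}/Y$ over $Y\in\F_\ell^\times$. This shows that $p_1+p_\ell$ is the sum of the reciprocals of the distinct roots of $f_v$ in $\F_\ell^\times$. It follows that $\cP(v)\equiv0$ if $\ell\mid Q(v)$, and that
\[\cP(v)\equiv-\leg{-11}\ell\frac{f_v'(0)}{f_v(0)}\qquad\text{if }Q(v)=1\text{ and }f_v(0)\not\equiv0.\]
We are free to translate $Y$. So it remains to find a point of $\F_\ell$ that is neither a zero nor a pole of
\[\Omega(Y):=\sum\varphi(v)f_v'(Y)/f_v(Y),\]
where the sum is over the six vectors above. We count zeros and poles; a similar count occurs in \cite{Ro}.

No two of these $f_v$ have a common root on the projective line. Otherwise the Gram determinant $1-(v,v')^2$ would vanish modulo $\ell$. This is impossible for $\ell\ge13$, as $11(v,v')$ is odd and of absolute value at most $9$. So $\Omega\not\equiv0$, its poles are the roots of the $f_v$, and its denominator has degree $11$ or $12$.

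Pairing $(T-3)h$ with the test form for $\cP=1$ gives $\sum\varphi(v)=0$. Hence the numerator of $\Omega$ has degree at most $10$. If $\leg{-11}\ell=-1$, there is no pole in $\F_\ell$, and $\ell>10$. Otherwise $\ell\ge23>10+12$.
\end{proof}

\subsection{Classification of the congruences for $\omega$}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{radu}, \eqref{chain} and Proposition \ref{reduce} (1), the members with $N\equiv3\pmod8$ give exactly the first row. For the other $N$, the condition $P_j\in I_\delta$, respectively $R_j\in I_\delta$, is sufficient by \eqref{chain}. We show that it is also necessary, and determine when it holds.

We have $P_j(-3)=(-1)^j$ and $R_j(-3)=2(-1)^{j+1}$. So Propositions \ref{reduce} and \ref{new} leave only $\ell\in\{7,13,19,43\}$ with $\delta=-1$, and $\ell\in\{5,7,11\}$ with $\delta=0$.

Two consecutive terms of $(P_j)$ or $(R_j)$ generate the unit ideal of $\F_\ell[X]$. So after a zero, either sequence continues as a unit times $(U_j)$. In the six cases of Proposition \ref{small}, its zeros modulo $I_\delta$ therefore form a single class modulo $e(\ell,\delta)$, if there are any.

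Let $\delta=-1$. Let $w$ be the polynomial in Proposition \ref{small} or Lemma \ref{l43}. Since $w(3)\not\equiv0$, a congruence forces $w\mid P_j$, respectively $w\mid R_j$. The values
\[R_0(-1)=0,\qquad P_5(-1)=-7,\qquad P_{17}(1)=19\cdot33,\qquad P_{17}(-2)=0\]
give the rows for $\ell=7$ and $\ell=19$. To exclude the rest we use the identities
\[P_j^2-P_{j+1}P_{j-1}=2^j(X+3),\qquad R_j^2-R_{j+1}R_{j-1}=2^j(9-X^2).\]
If $w\mid P_j$, the first says $2P_{j-1}^2=2^j(X+3)$ in $\F_\ell[X]/(w)$. For $w$ of even degree, taking norms shows that $w(-3)$ is a square. In the same way $w\mid R_j$ makes $w(3)w(-3)$ a square. For $\ell=13,19,43$ the pair $(w(3),w(-3))$ is congruent to $(1,2)$, $(10,4)$, $(1,8)$. As $2$ is a non-residue modulo these primes, all remaining cases are excluded.

Let $\delta=0$. Since $I_0=J_0$, the condition $P_j\in I_0$ is necessary by Proposition \ref{reduce} (2). We have $P_j(3)=2^{j+2}-3$. This is divisible by $5$ for $j=1$, and never by $7$. Both $P_6(3)=253$ and $P_6'(3)=924$ are divisible by $11$. This gives the rows for $\ell=5$ and $\ell=11$.

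Finally, $R_j(3)=2^{j+2}$ is a unit. For $\ell=11$ this rules out $N\equiv7\pmod8$ by Proposition \ref{reduce} (3). For $\ell=5,7$ it does so by Proposition \ref{sieve} (3), because $c_{R_j(T)h}(-140)\equiv2^{j+2}\cdot144$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (1)]
If $4\mid3B+2$, the progression has a member with $N\equiv7\pmod8$ and $j\in\{1,2\}$, so there is no congruence. Otherwise $j=0$ throughout. By Theorem \ref{thmB} it remains to show that $e(\ell,\delta)=1$ only for $(5,-1)$ and $(11,-1)$. So assume $1\in J_\delta$. By Proposition \ref{small} we may assume $\ell\ge13$.

Let $\delta=-1$. By Proposition \ref{sieve} (1), each non-residue $D$ has $c_h^*(4D)+c_h^*(D)\equiv0$. It also has $c_h^*(D)\equiv0$ if $D\equiv5\pmod8$. The values of $c_h^*$ at $-8,-11,-20,-56$ are $20,-32,88,1144$. Hence $-11$ is a residue modulo $\ell$. So $\ell\ne13$, and $-2,-5,-14$ are residues too.

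The weakly holomorphic form $H=V^*(T-3)h$ of index $3$ has
\[c_H(D)=-2c_h^*(4D)+\left(\leg D2-3\right)c_h^*(D)-c_h^*(D/4),\]
so $H^{(-1)}\equiv0$. Its principal part is given by $c_H(1)=-4$ and $c_H(4)=-2$. Lemma \ref{inert} therefore gives a contradiction as soon as some $d<\ell/2$ is suitable for $m=3$.

If $\ell\equiv1\pmod3$, take $d=3$. Otherwise one of $51$ and $187$ is suitable by \eqref{symbols}, so $\ell<374$. As $-2$ and $-5$ are residues, $\ell$ is one of $41,83,89,107,227,281,347$. Among these, $-11$ is a residue only modulo $89$, and $\leg{-14}{89}=-1$.

Let $\delta=0$. We argue as in \cite{AB} and \cite[Lemma 2.3]{WW}. Put
\[f:=\eta(2\tau)^{10}/\eta(\tau)^9=q^{11/24}(1+9q+44q^2+\cdots).\]
Then $\sum a_\omega(8n+3)q^{n+11/24}=4f$; see \cite{APSY}. This also follows from \eqref{Z8}, which shows that the quotient of the two sides is a modular function on $\Gamma_0(2)$ without poles.

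By assumption, the cusp form $F=\eta^\ell f$ of weight $\kappa=\frac{\ell+1}2$ satisfies $\Theta^{\ell-1}F\equiv F$. For such a form, $\Theta^{\ell-\kappa+1}F$ has filtration $\ell+3-\kappa$ \cite[\S7]{Jo}. Hence $\Theta^{(\ell+1)/2}f/f$ is a holomorphic form of weight $2$ on $\Gamma_0(2)$ modulo $\ell$. So $\Theta^{(\ell+1)/2}f$ is a multiple of $fE=q^{11/24}(1+33q+284q^2+\cdots)$. Comparing coefficients gives
\[35\cdot9\equiv\pm11\cdot33,\qquad59\cdot44\equiv\pm11\cdot284.\]
The first congruence forces $\ell=113$, and then the second fails.
\end{proof}

\end{document}
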